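\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\naH}{\nabla_{\mathcal{H}}}
\newcommand{\divH}{\operatorname{div}_{\mathcal{H}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title[Weighted sub-Laplacians on two-step groups]{Weighted sub-Laplacians on Two-Step Groups: a Short Proof of Inglis's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\section*{Abstract}
Let $G$ be a two-step stratified group, $N$ a homogeneous norm on $G$ which is smooth away from the identity, and $\Lc^{w_\alpha}$ the sub-Laplacian with weight $w_\alpha=e^{-N^\alpha}$. We show that the spectrum of $\Lc^{w_\alpha}$ is purely discrete when $\alpha>2$, while for $0<\alpha\le2$ its restriction to $C_c^\infty$ has no self-adjoint extension with this property. For the Kaplan norm on a M\'etivier group this is the theorem by which Bruno and Calzi settled a conjecture of Inglis. Our proof of discreteness rests on Euler's identity and two integrations by parts, and needs no formula for the derivatives of $N$.
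\end{small}

\section{Introduction and preliminary results}\label{sec:intro}
Let $G$ be a stratified group with Haar measure $dy$ and horizontal gradient $\naH$, and let $N$ be a homogeneous norm on $G$. For $\alpha>0$ put $w_\alpha=e^{-N^\alpha}$. The quadratic form
\[
f\mapsto\int_G\abs{\naH f}^2\,w_\alpha\,dy
\]
defines a self-adjoint operator $\Lc^{w_\alpha}$ on $L^2(w_\alpha)$, the weighted sub-Laplacian. Its Euclidean counterpart has purely discrete spectrum as soon as $\alpha>1$, because the gradient of $\abs{\,\cdot\,}^\alpha$ then tends to infinity. On a noncommutative group $\naH N$ may vanish at points arbitrarily far from the identity, and the threshold changes.

For the Kaplan norm on an H-type group, Inglis~\cite{Inglis} showed that discreteness fails if $1<\alpha<2$, and conjectured that it holds if $\alpha>2$. Bruno and Calzi~\cite[Theorem 4.4]{BC} proved the conjecture on all M\'etivier groups, together with the failure of discreteness for $0<\alpha\le2$. They conjugate $\Lc^{w_\alpha}$ to a Schr\"odinger operator, identify the domains by means of Kato's inequality, compute the potential, and measure its sublevel sets in order to apply a version of Simon's criterion~\cite{Simon}; more general criteria of this kind are in~\cite{BC2}. A second proof for $\alpha>2$, the closest to ours, is due to Qiu~\cite{Qiu1}, see also~\cite{Qiu2}. From the same computation he obtains a lower bound for the form by a function which vanishes on the centre, and he makes up for the vanishing with a Hardy or uncertainty inequality. Together with the Sobolev inequality this gives a super-Poincar\'e inequality, and discreteness follows from a theorem of Wang~\cite{Wang}. Both proofs need to know where $\naH N$ vanishes and at what rate, and that the sub-Laplacian of $N$ vanishes there as well.

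The purpose of this note is to give a proof which needs none of this information. Euler's identity expresses $N^\alpha$ through its horizontal and central derivatives. A central derivative is a commutator, so that an integration by parts turns it into horizontal ones. A second integration by parts controls those, and we arrive at
\[
\int_G N^{\alpha-2}\abs{f}^2\,w_\alpha\,dy\le C\int_G\bigl(\abs{f}^2+\abs{\naH f}^2\bigr)\,w_\alpha\,dy
\]
for $f$ supported in $\{N\ge1\}$. If $\alpha>2$, only local compactness is then left to check. No Schr\"odinger operator, heat kernel, Hardy inequality or Sobolev inequality is involved. Nor are the M\'etivier condition and the special form of the norm, so that we obtain the theorem of Bruno and Calzi for every smooth homogeneous norm on every two-step group (Theorem~\ref{thm:main}). As far as we know, it is new in this generality.

Several ingredients have a history. Inequalities like the one above are the \emph{$U$-bounds} of Hebisch and Zegarli\'nski~\cite{HZ}, and our second integration by parts is the usual one in their method. For the Kaplan norm on a M\'etivier group, the exponent $\alpha-2$ already appears in~\cite{Qiu1}. Integrating a commutator by parts is the idea of Kohn's proof of H\"ormander's theorem, which was adapted to the compactness of resolvents by Helffer and Mohamed~\cite{HM} and by Helffer and Nier~\cite{HN}; see also~\cite{DFFP} for a related approach to Hardy inequalities on two-step groups. For $\alpha\le2$ we use translates of a bump function, as in~\cite{BC}, centred at zeros of $\naH N$, as in~\cite[Section 6]{HZ}.

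The rest of this section contains the notation and the local compactness lemma. In Section~\ref{sec:estimate} we prove the inequality above, and in Section~\ref{sec:discr} the main theorem. Essential self-adjointness plays no role in these arguments. For completeness, Section~\ref{sec:esa} gives a brief independent proof of it for $\alpha\ge1$.

\subsection{Preliminaries.}
From now on $G$ is a connected, simply connected Lie group with Lie algebra $\g=\g_1\oplus\g_2$, where $[\g_1,\g_1]=\g_2\ne0$ and $[\g,\g_2]=0$. M\'etivier groups are those for which $\eta([\,\cdot\,,\,\cdot\,])$ is non-degenerate on $\g_1$ for all nonzero $\eta\in\g_2^*$. We fix a basis $X_1,\dots,X_n$ of $\g_1$, regarded as left-invariant vector fields, and write
\[
\naH f=(X_1f,\dots,X_nf),\qquad \divH F=\sum_jX_jF_j,\qquad \Lc=-\divH\naH .
\]
We choose a basis $T_1,\dots,T_m$ of $\g_2$ \emph{among the brackets} $[X_i,X_j]$, and identify $(x,t)\in\R^n\times\R^m$ with $\exp(\sum x_jX_j+\sum t_kT_k)$. Then
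\[
(x,t)(x',t')=\bigl(x+x',\,t+t'+\tfrac12[x,x']\bigr),
\]
the identity is $e=(0,0)$, and the dilations $\delta_r(x,t)=(rx,r^2t)$ are automorphisms. Lebesgue measure is invariant on both sides, so each $X_j$ is skew-symmetric. All integrals are over $G$ and with respect to this measure.

A \emph{homogeneous norm} is a continuous function $N$ on $G$, smooth and positive on $G^*=G\setminus\{e\}$, such that $N\circ\delta_r=rN$ for all $r>0$. An example is the Kaplan norm
\[
N(\exp(X+T))=\bigl(\abs{X}^4+16\abs{T}^2\bigr)^{1/4},\qquad X\in\g_1,\ T\in\g_2,
\]
defined by any Euclidean norms on the two layers. We fix a homogeneous norm $N$ and $\alpha>0$, and set
\[
U=N^\alpha,\qquad w=w_\alpha=e^{-U}.
\]
The letter $C$ denotes constants which may change from one occurrence to the next. A continuous function on $G^*$ which is homogeneous of degree $d$ is bounded in modulus by $CN^d$, and each $X_j$ lowers the degree by one. In particular,
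\begin{equation}\label{eq:hom}
\abs{\naH U}\le CN^{\alpha-1},\qquad \abs{\Lc U}\le CN^{\alpha-2}\qquad\text{on }G^*.
\end{equation}
Since $\delta_r(x,t)=(x,t)\bigl((r-1)x,(r^2-1)t\bigr)$, differentiating $U\circ\delta_r=r^\alpha U$ at $r=1$ gives \emph{Euler's identity}
\begin{equation}\label{eq:euler}
\alpha U=x\cdot\naH U+2\sum_{k=1}^m t_k\,T_kU\qquad\text{on }G^*.
\end{equation}
We also fix $\chi_1\in C_c^\infty$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $\{N\le1\}$. The cut-off functions $\chi_R=\chi_1\circ\delta_{1/R}$ equal $1$ on $\{N\le R\}$ and satisfy $\abs{\naH\chi_R}\le C/R$.

We write $\norm{\,\cdot\,}_2$ and $\norm{\,\cdot\,}_w$ for the norms of $L^2$ and $L^2(w)$. Let $S^2_1(w)$ be the Hilbert space of those $f\in L^2(w)$ whose distributional gradient $\naH f$ is in $L^2(w)$, with
\[
\norm{f}_{S^2_1(w)}^2=\norm{f}_w^2+\norm{\naH f}_w^2 .
\]
The subspace $C_c^\infty$ is dense: multiply by $\chi_R$, and then convolve on the left with an approximate identity, an operation which commutes with $\naH$. By definition, $\Lc^w$ is the self-adjoint operator on $L^2(w)$ given by the form $\norm{\naH f}_w^2$ with domain $S^2_1(w)$. Since $\naH U\in L^2_\loc$ by~\eqref{eq:hom}, it extends the operator
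\[
\Lc^w_0\phi=\Lc\phi+\naH U\cdot\naH\phi,\qquad \phi\in C_c^\infty .
\]

The spectrum of a self-adjoint operator is \emph{purely discrete} if it consists of isolated eigenvalues of finite multiplicity. By the spectral theorem, this happens exactly when the domain, with the graph norm, is compactly embedded in the Hilbert space. For a positive operator it is also equivalent to the compact embedding of the form domain (cf.~\cite[Theorem XIII.64]{RS4}).

The following local version of Rellich's theorem is well known. We include its proof.

\begin{lemma}\label{lem:local}
For every $R>0$, the map $f\mapsto\chi_Rf$ is compact from $S^2_1(w)$ to $L^2(w)$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty$ and $z\in G$ put $\omega(z)=\norm{g(\,\cdot\,z)-g}_2$. Then $\omega(zz')\le\omega(z)+\omega(z')$, and $\omega(x,0)\le\abs{x}\,\norm{\naH g}_2$ by the fundamental theorem of calculus. If $T_k=[X_i,X_j]$, then $\exp(abT_k)$ is the group commutator of $\exp(aX_i)$ and $\exp(bX_j)$. Therefore
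\[
\omega(x,t)\le\Bigl(\abs{x}+4\sum_k\abs{t_k}^{1/2}\Bigr)\norm{\naH g}_2\le CN(x,t)\,\norm{\naH g}_2 .
\]
Let $M_\varepsilon g(y)$ be the mean of $g(yz)$ over $\{z\colon N(z)\le\varepsilon\}$, and take $g=\chi_Rf$. As $w\le1$ and $w$ is bounded away from zero on compact sets, we get
\[
\norm{M_\varepsilon(\chi_Rf)-\chi_Rf}_w\le C\varepsilon\,\norm{\naH(\chi_Rf)}_2\le C_R\,\varepsilon\,\norm{f}_{S^2_1(w)}
\]
for $f\in C_c^\infty$, hence for $f\in S^2_1(w)$. The operator $f\mapsto M_\varepsilon(\chi_Rf)$ has a bounded kernel with compact support, so it is Hilbert--Schmidt on $L^2(w)$. Thus $f\mapsto\chi_Rf$ is a norm limit of compact operators.
\end{proof}

\section{An estimate at infinity}\label{sec:estimate}

\begin{proposition}\label{prop:key}
There is a constant $C$ such that, for every $f\in C_c^\infty$ supported in $\{N\ge1\}$,
\[
\int N^{\alpha-2}\abs{f}^2\,w\le C\,\norm{f}_{S^2_1(w)}^2 .
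\]
\end{proposition}

\begin{proof}
All the integrands below have compact support in $G^*$, where $U$ is smooth. Put
\[
A=\int N^{\alpha-2}\abs{f}^2\,w,\qquad B=\norm{f\,\naH U}_w,\qquad E=\norm{f}_{S^2_1(w)} .
\]
If $T_k=[X_i,X_j]$, then $(T_kU)w=X_jX_iw-X_iX_jw$. Hence, for real $h\in C_c^\infty(G^*)$, an integration by parts gives
\begin{equation}\label{eq:comm}
\int h\,(T_kU)\,w=\int\bigl(X_ih\,X_jw-X_jh\,X_iw\bigr)\le\int\abs{\naH h}\,\abs{\naH U}\,w .
\end{equation}
Multiply~\eqref{eq:euler} by $N^{-2}\abs{f}^2w$, integrate, and apply~\eqref{eq:comm} with $h=t_kN^{-2}\abs{f}^2$. This yields
\[
\alpha A\le\int\Bigl(\abs{x}N^{-2}\abs{f}^2+2\sum_k\abs[\big]{\naH\bigl(t_kN^{-2}\abs{f}^2\bigr)}\Bigr)\abs{\naH U}\,w .
\]
The functions $\abs{x}N^{-2}$, $t_kN^{-2}$ and $\naH(t_kN^{-2})$ are homogeneous of degrees $-1$, $0$ and $-1$, so they are bounded on $\{N\ge1\}$. By the Cauchy--Schwarz inequality,
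\begin{equation}\label{eq:A}
A\le C\int\bigl(\abs{f}+\abs{\naH f}\bigr)\,\abs{f}\,\abs{\naH U}\,w\le CEB .
\end{equation}
A second integration by parts, together with~\eqref{eq:hom}, gives
\[
B^2=-\int\abs{f}^2\,\naH U\cdot\naH w=\int\bigl(\naH\abs{f}^2\cdot\naH U-\abs{f}^2\Lc U\bigr)\,w\le2EB+CA .
\]
Inserting~\eqref{eq:A} we find $B^2\le CEB$, that is, $B\le CE$. Then $A\le CE^2$, again by~\eqref{eq:A}.
\end{proof}

\section{Discreteness of the spectrum on two-step groups}\label{sec:discr}
We come to the main result. Taking for $G$ a M\'etivier group and for $N$ the Kaplan norm, one recovers all three assertions of~\cite[Theorem 4.4]{BC}.

\begin{theorem}\label{thm:main}
Let $G$ be a two-step stratified group and $N$ a homogeneous norm on $G$.
\begin{itemize}
\item[\rm(i)] For $0<\alpha\le2$, every self-adjoint extension of $\Lc_0^{w_\alpha}$, and in particular $\Lc^{w_\alpha}$, fails to have purely discrete spectrum.
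\item[\rm(ii)] For $\alpha>2$, the operator $\Lc^{w_\alpha}$ has purely discrete spectrum.
\end{itemize}
\end{theorem}

Everything needed for (ii) is already in place. For (i) we use one zero of $\naH U$. The Kaplan norm has an evident one; for general norms, compare~\cite[Section 6]{HZ}.

\begin{lemma}\label{lem:zero}
There is a point $p\in G^*$ such that $\naH U(p)=0$.
\end{lemma}

\begin{proof}
For the Kaplan norm any $p=(0,t)$ with $t\ne0$ will do, because $U(p\exp(sX_j))$ is an even function of $s$.

For a general norm, let $\Phi=(\naH U,2T_1U,\dots,2T_mU)$. By~\eqref{eq:euler}, the Euclidean inner product of $y$ and $\Phi(y)$ is positive for $y\in G^*$, so the segment joining them misses the origin. Thus $\Phi/\abs{\Phi}$, as a map from the unit sphere of $\R^{n+m}$ to itself, is homotopic to the identity, and hence onto. Let $p$ be a preimage of $(0,\dots,0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
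(i) Let $p$ be as in Lemma~\ref{lem:zero}. The function $y=(x,t)\mapsto U(py)$ is smooth near $e$, and its first derivatives in $x$ vanish at $e$. By Taylor's formula, for $y$ near $e$,
\[
\abs{U(py)-U(p)}\le C(\abs{x}^2+\abs{t}),\qquad \abs{(\naH U)(py)}\le C(\abs{x}+\abs{t}).
\]
Fix a nonzero $\psi\in C_c^\infty$, with support $K$, and put $p_r=\delta_rp$. Since $p_ry=\delta_r(p\,\delta_{1/r}y)$, homogeneity shows that the sets $p_rK$ leave every compact set as $r\to\infty$, and that for large $r$
\begin{equation}\label{eq:flat}
\abs{U-U(p_r)}+\abs{\naH U}\le Cr^{\alpha-2}\le C\qquad\text{on }p_rK .
\end{equation}
The translate $\psi_r(y)=\psi(p_r^{-1}y)$ has support $p_rK$. By~\eqref{eq:flat} and the left invariance of $\Lc$ and $\naH$, the function $\Lc_0^w\psi_r=\Lc\psi_r+\naH U\cdot\naH\psi_r$ is bounded, and $w$ is comparable to $w(p_r)$ on $p_rK$, uniformly for large $r$. Consequently
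\[
\norm{\Lc_0^w\psi_r}_w^2\le C\,w(p_r)\le C\,\norm{\psi_r}_w^2 .
\]
Choose $r_k\to\infty$ so that the sets $p_{r_k}K$ are pairwise disjoint. The functions $\psi_{r_k}/\norm{\psi_{r_k}}_w$ are orthonormal in $L^2(w)$, and bounded in the graph norm of any self-adjoint extension of $\Lc_0^w$. The domain of such an extension is therefore not compactly embedded in $L^2(w)$.

\smallskip

(ii) Let $R\ge1$ and $f\in C_c^\infty$. The function $(1-\chi_R)f$ is supported in $\{N\ge R\}$, so Proposition~\ref{prop:key} gives
\[
R^{\alpha-2}\norm{f-\chi_Rf}_w^2\le C\,\norm{(1-\chi_R)f}_{S^2_1(w)}^2\le C\,\norm{f}_{S^2_1(w)}^2 ,
\]
with $C$ independent of $R$ and $f$. By density, this holds for all $f\in S^2_1(w)$. As $\alpha>2$, the embedding of $S^2_1(w)$ in $L^2(w)$ is the norm limit of the maps $f\mapsto\chi_Rf$ as $R\to\infty$. It is compact by Lemma~\ref{lem:local}, and so $\Lc^w$ has purely discrete spectrum.
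\end{proof}

\section{Essential self-adjointness}\label{sec:esa}
The next result, due to Bruno and Calzi~\cite[Corollary 2.7]{BC}, shows that in Theorem~\ref{thm:main}~(ii) there is no other extension to consider. The proof is a shortened form of theirs, which follows Strichartz~\cite{Strichartz}. It does not use the step of $G$.

\begin{proposition}
If $\alpha\ge1$, then $\Lc_0^{w_\alpha}$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
As $\Lc_0^w$ is positive, it suffices to show that $I+\Lc_0^w$ has dense range (cf.~\cite[Theorem X.26]{RS2}). Let $f\in L^2(w)$ be orthogonal to the range; we may assume that $f$ is real. By~\eqref{eq:hom}, $\naH U$ is locally bounded. Hence $g=fw$ and $F=g\naH U$ are in $L^2_\loc$, and the orthogonality says that
\begin{equation}\label{eq:weak}
g=\divH(\naH g+F)
\end{equation}
as distributions. The same equation holds for $g_k=\eta_k*g$ and $F_k=\eta_k*F$, where $(\eta_k)$ is an approximate identity in $C_c^\infty$. We test it against $\chi_R^2g_k$. Since $(g_k)$ and $(F_k)$ are bounded in $L^2_\loc$, we obtain
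\[
\norm{\chi_R\naH g_k}_2^2\le C_R\bigl(1+\norm{\chi_R\naH g_k}_2\bigr)
\]
with $C_R$ independent of $k$. Thus $\naH g\in L^2_\loc$, and by the Leibniz rule $w\naH f=\naH g+F\in L^2_\loc$. We may now test~\eqref{eq:weak} against $\chi_R^2f$, by mollification, and find
\[
\norm{\chi_Rf}_w^2+\norm{\naH(\chi_Rf)}_w^2=\norm{f\,\naH\chi_R}_w^2\le CR^{-2}\norm{f}_w^2 .
\]
Letting $R\to\infty$ gives $f=0$.
\end{proof}

\end{document}
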